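\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathscr A_q}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CX}{\mathcal X}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Com}{Com}

\title{A Short Construction of the Mezdonic $\Phi^4_3$ Dynamic}
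\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chandra, Hairer and Peev \cite{CHP25} that the renormalised $\Phi^4_3$ equation driven by $q$-Gaussian white noise is locally well-posed for all $q\in(-1,1)$. We use the same Banach algebra, counterterm operators and range of initial data, and also obtain a rate of convergence.

The proof uses neither regularity structures nor a BPHZ theorem. Operator insertions are controlled by the Cauchy--Schwarz inequality after normal ordering, and the stochastic estimates reduce to one convolution inequality.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The dynamical $\Phi^4_3$ model
\begin{equation}\label{eq:formal}
(\partial_t-\Delta+m^2)\phi=-\phi^3+\xi\qquad\text{on }\R_+\times\T^3
\end{equation}
is a standard test case for theories of singular stochastic PDEs. For classical white noise it was solved locally in time by regularity structures \cite{Hai14} and by paracontrolled calculus \cite{CC18}. Chandra, Hairer and Peev \cite[Theorem~1.3]{CHP25} solved it when $\xi$ is a $q$-Gaussian white noise with $|q|<1$, a setting they call \emph{mezdonic}. This includes free white noise, which is the case $q=0$.

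The solution is then operator-valued. If $X$ solves the linear equation, the expansion of $(X+u)^3$ contains the term $XuX$, whose two singular factors are separated by the unknown. To treat such terms, \cite{CHP25} proves estimates on Wick products with arbitrarily many operator insertions and rebuilds regularity structures over bimodules, with algebra-decorated trees. Convergence of the resulting models is deduced from the BPHZ theorem of \cite{HS24} through an auxiliary algebra.

The purpose of the present article is to prove the theorem without these constructions. Two observations make this possible.

First, we regard $u\mapsto X^2u+XuX+uX^2$ as a single coefficient, with values in the bounded operators on the algebra. It is a polynomial in left and right creation and annihilation operators, so two commutation relations give its Wick expansion and both counterterms. The rest of the analysis only uses that certain bilinear maps between Banach spaces are bounded.

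Second, on each chaos the norm of the algebra is a multiple of the $L^2$ norm of the kernel. The stochastic estimates are therefore explicit integrals, which we bound together in Fourier variables.

\subsection{The Algebra of $q$-Mezdons}

Fix $q\in(-1,1)$ and let $H$ be the real Hilbert space $L^2(\R\times\T^3)$, with $\T^3=\R^3/\Z^3$. We write $|\cdot|$ for the usual, unsymmetrised norm of the Hilbert tensor power $H^{\otimes n}$, and set $H^{\otimes0}=\R\Omega$. The noise is $\xi(f)=a^*(f)+a(f)$, where $a^*(f)A=f\otimes A$, $a(f)\Omega=0$ and
\[
a(f)\,g_1\otimes\dots\otimes g_n=\sum_{i=1}^nq^{i-1}\br{f,g_i}\,g_1\otimes\dots\otimes\widehat{g_i}\otimes\dots\otimes g_n\;.
\]
Here the hat marks an omitted factor and $0^0=1$.

We use the following algebraic facts \cite[Remarks~1.2, 2.6, Propositions~2.3, 2.7]{BKS97}. The operators $a(f)$ and $a^*(f)$ are adjoint for the $q$-deformed inner product. Evaluation at $\Omega$ is a linear bijection from the unital algebra generated by the $\xi(f)$ onto the algebraic tensor algebra of $H$. Its inverse is the Wick product
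\begin{equation}\label{eq:wick}
\mathsf L(f_1\otimes\dots\otimes f_n)=\sum_{I\sqcup J=\{1,\dots,n\}}q^{\iota(I,J)}\prod_{i\in I}a^*(f_i)\prod_{j\in J}a(f_j)\;,
\end{equation}
where products are in increasing order and $\iota(I,J)=\#\{(i,j)\in I\times J:i>j\}$.

We identify $\mathsf L(A)$ with $A$. Thus $\xi(f)=f$, and the product is $AB=\mathsf L(A)B$. As in \cite{CHP25}, $\cA$ is the completion of this algebra for the norm
\begin{equation}\label{eq:norm}
\|A\|=C_q^{3/2}\sum_{n\ge0}(n+1)D_q^n\,|A_n|\;,\qquad D_q=\frac1{1-|q|}\;,\quad C_q=\prod_{i\ge1}\frac1{1-|q|^i}\;,
\end{equation}
where $A_n$ is the component of $A$ in $H^{\otimes n}$. Let $\Gamma$ be multiplication by $q^n$ on $H^{\otimes n}$. It is a contraction of $\cA$, so that
\begin{equation}\label{eq:Delta}
\Delta_q^{(1)}=2+\Gamma\;,\qquad\Delta_q^{(2)}=3+2q+(4+4q)\Gamma+(2+3q)\Gamma^2
\end{equation}
belong to the space $\CB(\cA)$ of bounded operators on $\cA$.

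\subsection{Main Result}

Let $\rho$ be smooth and compactly supported on $\R\times\R^3$ with integral $1$. Set $\rho^{(\eps)}(t,x)=\eps^{-5}\rho(t/\eps^2,x/\eps)$ and $\xi^{(\eps)}=\xi*\rho^{(\eps)}$. We write $\|\cdot\|_\eta$ for the norm of the H\"older--Besov space $\CC^\eta(\T^3;\cA)$, and fix throughout
\[
\eta\in\bigl(-\tfrac23,-\tfrac12\bigr)\;,\qquad\kappa=-\tfrac15\bigl(\eta+\tfrac12\bigr)\in\bigl(0,\tfrac1{30}\bigr)\;.
\]

\begin{theorem}[Mezdonic $\Phi^4_3$]\label{thm:main}
There are real constants $C^1_\eps,C^2_\eps$, depending only on $\rho$ and $\eps\in(0,1]$, with $|C^1_\eps|\lesssim\eps^{-1}$ and $|C^2_\eps|\lesssim1+|{\log\eps}|$, for which the following holds.

For all $q\in(-1,1)$, $m\in\R$ and $R>0$ there is $T\in(0,1]$ such that, whenever $\|\phi_0\|_\eta\le R$ and $\eps\in(0,1]$, the equation
\begin{equation}\label{eq:ren}
(\partial_t-\Delta+m^2)\phi=-\phi^3+\bigl(C^1_\eps\Delta^{(1)}_q+C^2_\eps\Delta_q^{(2)}\bigr)\phi+\xi^{(\eps)}\;,\qquad\phi(0)=\phi_0\;,
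\end{equation}
has a unique solution $\phi^{(\eps)}$ on $(0,T]$. As $\eps\downarrow0$, these solutions converge in $L^\infty((0,T];\CC^\eta(\T^3;\cA))$ to a limit $\phi^{(0)}$ that does not depend on $\rho$. If $\bar\phi_0$ is a second initial condition with $\|\bar\phi_0\|_\eta\le R$, then
\begin{equation}\label{eq:rate}
\sup_{0<t\le T}\|\phi^{(\eps)}(t)-\bar\phi^{(\bar\eps)}(t)\|_\eta\lesssim|\eps-\bar\eps|^\kappa+\|\phi_0-\bar\phi_0\|_\eta\;,\qquad\eps,\bar\eps\in[0,1]\;.
\end{equation}
\end{theorem}

A solution of \eqref{eq:ren} means a mild solution that is continuous on $(0,T]\times\T^3$ and satisfies $\sup_tt^{-\eta/2}\|\phi(t)\|_\infty<\infty$. The limit $\phi^{(0)}$ is the local solution of \eqref{eq:formal}. The convergence holds in particular in the space of $\cA$-valued space-time distributions.

\begin{remark}
This contains \cite[Theorem~1.3]{CHP25}, together with the range of initial data, the continuity in $(\eps,\phi_0)$ and the operators \eqref{eq:Delta} found in \cite[Section~9.2]{CHP25}. The bound on $C^2_\eps$ is written there as $|{\log\eps}|$, which is equivalent to ours for $\eps\le\frac12$. We do not reprove the general framework of that article or its results on fermions and rough paths.
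\end{remark}

\subsection{Past Work and Related Literature}

The closest work is \cite{CHP25}. The well-posedness result, the form of the counterterms, and the idea of replacing the operator norm by \eqref{eq:norm} are due to its authors. None of its lemmas is used below.

Estimating Wick products through their normally ordered form goes back to Bo\.zejko \cite{Boz99}. Normal forms containing second quantisations such as $\Gamma$ were used by \'Sniady \cite{Sni00}, and the commutation relation between left and right operators is well known, see for instance \cite{Shl04}. Enhanced noises that act on an inserted algebra element appear in the product L\'evy areas of Deya and Schott \cite{DS18}.

Our analytic step is an instance of the paracontrolled method of Gubinelli, Imkeller and Perkowski \cite{GIP15}, which rests on Bony's paraproduct \cite{Bon81} and was applied to the classical model in \cite{CC18}. The formulation as a system for two unknowns follows Mourrat and Weber \cite{MW17}. We split products into two pieces instead of three, and need only one commutator estimate. The Fourier computation is in the spirit of \cite{MWX17}. For the classical equation there is also a short argument by Jagannath and Perkowski \cite{JP23}, based on an exponential transformation that uses commutativity.

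\subsection{Outline of the Paper}

Section~\ref{sec:algebra} contains everything that depends on $q$. Section~\ref{sec:besov} proves the product, Schauder and commutator estimates, which Section~\ref{sec:fp} uses to solve a fixed-point problem with five arbitrary coefficients. Section~\ref{sec:stoch} builds these coefficients from the noise. Section~\ref{sec:proof} identifies the fixed point with the solution of \eqref{eq:ren}.

\subsection{Notations and Conventions}

Implicit constants may depend on $q,m,\eta,\rho$, and in \eqref{eq:rate} on $R$. They never depend on $\eps$ or $T\in(0,1]$.

Fix a smooth, radial, radially non-increasing function $\chi$ on $\R^3$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Put $\varphi_0=\chi$ and $\varphi_j=\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot)$ for $j\ge1$, and let $P_j$ be the spatial Fourier multiplier with symbol $\varphi_j$. For a distribution $f$ on $\T^3$ with values in a Banach space $E$, we write
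\[
f_j=P_jf\;,\qquad f_{\le j}=\sum_{0\le i\le j}f_i\;,\qquad f_{>j}=f-f_{\le j}\;,\qquad\|f\|_\alpha=\sup_{j\ge0}2^{j\alpha}\|f_j\|_\infty\;.
\]
The last norm defines $\CC^\alpha(E)=\CC^\alpha(\T^3;E)$. It is equivalent to the H\"older norm for $0<\alpha<1$, and to the usual norm defined by rescaled test functions for $\alpha<0$. These standard scalar facts (see \cite[Chapter~2]{BCD11} and \cite[Section~3]{Hai14}) pass to $E$ by taking the supremum over the unit ball of $E^*$.

We denote by $L^\infty\CC^\alpha(E)$ the bounded maps $f\colon\R\to\CC^\alpha(E)$ whose blocks $f_j$ are continuous in time, with the supremum norm. Finally, set
\[
\mathscr L=\partial_t-\Delta+1\;,\quad G_t=e^{t(\Delta-1)}\;,\quad\CI f(t)=\int_0^tG_{t-s}f(s)\,ds\;,\quad\CK f(t)=\int_{-\infty}^tG_{t-s}f(s)\,ds\;,
\]
with the integrals understood block by block.

\section{Normal Ordering in $\cA$}\label{sec:algebra}

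Let $\tau$ reverse the order of the factors of a tensor. Taking adjoints in \eqref{eq:wick} gives $\mathsf L(A)^*=\mathsf L(\tau A)$, so $\tau(AB)=\tau(B)\tau(A)$. Right multiplication by $A$ is therefore $\mathsf R(A)=\tau\mathsf L(\tau A)\tau$. It is built from the operators $b(f)=\tau a(f)\tau$ and $b^*(f)=\tau a^*(f)\tau$, the second of which maps $A$ to $A\otimes f$. The definitions give
\begin{equation}\label{eq:ccr}
\begin{aligned}
a(f)a^*(g)&=q\,a^*(g)a(f)+\br{f,g}\;,&\qquad\Gamma a^*(f)&=q\,a^*(f)\Gamma\;,\\
a(f)b^*(g)&=b^*(g)a(f)+\br{f,g}\Gamma\;,&a(f)\Gamma&=q\,\Gamma a(f)\;.
\end{aligned}
\end{equation}
Conjugating by $\tau$ gives the same relations with $a$ and $b$ exchanged.

\begin{definition}
A \emph{normal monomial} of degree $n$ is a multilinear map $\mathsf M$ that, up to a permutation of its arguments, has the form
\[
\mathsf M(f_1\otimes\dots\otimes f_n)=c_1(f_1)\cdots c_k(f_k)\,\Gamma^e\,c_{k+1}(f_{k+1})\cdots c_n(f_n)\;,
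\]
with an integer $e\ge0$, creators $c_1,\dots,c_k\in\{a^*,b^*\}$ and annihilators $c_{k+1},\dots,c_n\in\{a,b\}$.
\end{definition}

\begin{lemma}\label{lem:normal}
If $\mathsf M$ is a normal monomial of degree $n$ with $l$ annihilators, then
\[
|\mathsf M(F)A|\le D_q^l\,|F|\,|A|\;,\qquad F\in H^{\otimes n}\;,\quad A\in H^{\otimes n'}\;.
\]
In particular, $\mathsf M$ extends to a bounded linear map $H^{\otimes n}\to\CB(\cA)$.
\end{lemma}

\begin{proof}
Write $F\otimes_lA$ for the contraction of the last $l$ factors of $F$ with the first $l$ factors of $A$. By Cauchy--Schwarz, $|F\otimes_lA|\le|F||A|$. Expand each annihilator as a sum over the position of the factor it removes. This expresses $\mathsf M(F)A$ as a linear combination of terms $F\otimes_lA$, up to permutations of the factors of $F$, of $A$ and of the result. The absolute values of the coefficients sum to at most $(\sum_{i\ge0}|q|^i)^l=D_q^l$, which proves the bound. The last claim follows because $\mathsf M(F)$ raises degrees by at most $n$, which increases the weights in \eqref{eq:norm} by a factor of at most $(n+1)D_q^n$.
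\end{proof}

\begin{corollary}\label{cor:algebra}
$\cA$ is a Banach algebra.
\end{corollary}

\begin{proof}
In \eqref{eq:wick}, a set $J$ of size $l$ is determined by the $l$ numbers $\#\{i\in I:i>j\}$, $j\in J$, whose sum is $\iota(I,J)$. Hence $\sum_{|J|=l}|q|^{\iota(I,J)}\le D_q^l$. For $F\in H^{\otimes n}$ and $A\in H^{\otimes n'}$, the component of $FA$ of degree $n+n'-2l$ thus has norm at most $D_q^{2l}|F||A|$. Since $\sum_{l=0}^{n\wedge n'}(n+n'-2l+1)=(n+1)(n'+1)$ and $C_q\ge1$, we get $\|FA\|\le\|F\|\|A\|$. Now sum over $n$ and $n'$.
\end{proof}

We encode the cubic term by the bounded bilinear map $\star\colon\cA\times\cA\to\CB(\cA)$ given by
\[
(x\star y)z=\tfrac12\,(xyz+xzy+yxz+yzx+zxy+zyx)\;.
\]
This expression is symmetric in $x,y,z$, and
\begin{equation}\label{eq:cube}
(x+u)^3=x^3+(x\star x)u+(x\star u)u+u^3\;.
\end{equation}
The next proposition lists the Wick expansions we need. Note that
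\[
f^{\otimes n}\otimes_rg^{\otimes n'}=\br{f,g}^r\,f^{\otimes(n-r)}\otimes g^{\otimes(n'-r)}\;.
\]

\begin{proposition}\label{prop:wick}
There is a bounded linear map $\Lambda\colon H^{\otimes2}\to\CB(\cA)$ such that, for $f\in H$,
\begin{equation}\label{eq:first}
f\star f=\Lambda(f^{\otimes2})+|f|^2\Delta^{(1)}_q\;,\qquad f^3=f^{\otimes3}+|f|^2\Delta^{(1)}_qf\;.
\end{equation}
Moreover, for $f,g\in H$, the three expressions
\[
f\star g^{\otimes3}\;,\qquad\Lambda(f^{\otimes2})\Lambda(g^{\otimes2})\;,\qquad\Lambda(f^{\otimes2})\,g^{\otimes3}
\]
have the form $\sum_{r=0}^n\Lambda_r^{n,n'}(f^{\otimes n}\otimes_rg^{\otimes n'})$, with $(n,n')=(1,3),(2,2),(2,3)$ respectively. The $\Lambda_r^{n,n'}$ are bounded linear maps on $H^{\otimes(n+n'-2r)}$, with values in $\CB(\cA)$ in the first two cases and in $\cA$ in the third, and
\begin{equation}\label{eq:second}
\Lambda_2^{2,2}(1)=\Delta_q^{(2)}\;,\qquad\Lambda_2^{2,3}(g)=\Delta_q^{(2)}g\;.
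\end{equation}
\end{proposition}

\begin{proof}
We have $f\star f=\mathsf L(f)^2+\mathsf L(f)\mathsf R(f)+\mathsf R(f)^2$, with $\mathsf L(f)=a^*(f)+a(f)$ and $\mathsf R(f)=b^*(f)+b(f)$. By \eqref{eq:ccr}, this equals $|f|^2(1+\Gamma+1)$ plus a linear combination of normal monomials of degree $2$, which we call $\Lambda$. Computing $\mathsf L(f)^2f=f^{\otimes3}+(2+q)|f|^2f$ completes the proof of \eqref{eq:first}.

Each of the three expressions is a linear combination of products of a normal monomial in $f$ and a normal monomial in $g$, in one order or the other. In the third case, where $g^{\otimes3}=a^*(g)^3\Omega$, these products are evaluated at $\Omega$. Reorder them using \eqref{eq:ccr}. Each step either keeps all arguments, or trades one $f$ and one $g$ for a factor $\br{f,g}$. This gives the stated form, and all the maps are bounded by Lemma~\ref{lem:normal}.

It remains to compute the terms with $r=2$. In $\Lambda(f^{\otimes2})\Lambda(g^{\otimes2})$ they come only from $(a^2+ab+b^2)S$, where $S=a^{*2}+a^*b^*+b^{*2}$, annihilators have argument $f$ and creators have argument $g$. Suppress the factors $\br{f,g}$ and write $\equiv$ for equality modulo terms ending in an annihilator. Since $a^*b^*=b^*a^*$, the relations \eqref{eq:ccr} give
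\[
aS\equiv a^*\Gamma_1+b^*\Gamma_2\;,\quad bS\equiv b^*\Gamma_1+a^*\Gamma_2\;,\qquad\Gamma_1=1+q+q\Gamma\;,\quad\Gamma_2=1+(1+q)\Gamma\;.
\]
Therefore
\[
(a^2+ab+b^2)S\equiv(2+\Gamma)\Gamma_1+(1+2\Gamma)\Gamma_2=\Delta_q^{(2)}\;.
\]
In the third expression, the term with $r=2$ is $(a^2+ab+b^2)g^{\otimes3}=3(1+q)(1+q+q^2)\br{f,g}^2g$. The numerical factor is the value of $\Delta_q^{(2)}$ at $\Gamma=q$, as required.
\end{proof}

\section{Besov Space Estimates}\label{sec:besov}

\subsection{Products}

Given a bounded bilinear map between Banach spaces, written as a product, we split $fg=f\succ g+f\preceq g$, where
\[
f\succ g=\sum_jf_j\,g_{\le j-4}\;,\qquad f\preceq g=\sum_jf_j\,g_{>j-4}=\sum_jf_{\le j+3}\,g_j\;.
\]
When $f$ is $\CB(\cA)$-valued, the bilinear map will be evaluation or composition. \emph{When $f$ and $g$ are both $\cA$-valued, $f\preceq g$ is always formed with $\star$}, and so takes values in $\CB(\cA)$. For $\cA$-valued $X$ and $u$ we also set
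\[
\CN(u)=\sum_j\Bigl((X_j\star u_{\le j-4})u_{\le j-4}-(X_j\star u_{>j-4})u_{>j-4}\Bigr)\;.
\]
If $X$ is smooth and $u$ is bounded and continuous, the symmetry of $\star$ gives
\begin{equation}\label{eq:quad}
(X\star u)u=2(X\preceq u)u+\CN(u)\;.
\end{equation}

\begin{lemma}\label{lem:prod}
For $\alpha<0<\alpha+\gamma$,
\[
\|f\succ g\|_\alpha\lesssim\|f\|_\alpha\|g\|_\infty\;,\qquad\|f\preceq g\|_\infty+\|fg\|_\alpha\lesssim\|f\|_\alpha\|g\|_\gamma\;.
\]
Furthermore, $\|\CN(u)\|_\eta\lesssim\|X\|_\eta\|u\|_{1/3}^2$.
\end{lemma}

\begin{proof}
The function $f_jg_{\le j-4}$ has norm $\lesssim2^{-j\alpha}\|f\|_\alpha\|g\|_\infty$ and spectrum in $\{2^{j-2}\le|k|\le2^{j+2}\}$. It therefore contributes to $P_i(f\succ g)$ only if $|i-j|\le2$, which gives the first bound. The terms $f_jg_{>j-4}$ have norm $\lesssim2^{-j(\alpha+\gamma)}\|f\|_\alpha\|g\|_\gamma$, which is summable. The same two arguments apply to the two halves of $\CN(u)$, the second because $\eta+\frac23>0$.
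\end{proof}

\subsection{The Heat Semigroup}

Let $G_{t,j}$ be the kernel on $\R^3$ of $P_jG_t$. After the substitution $k\mapsto2^jk$, its symbol is supported in a fixed ball and each of its derivatives is $O(e^{-c4^jt})$, for some $c>0$. Hence
\begin{equation}\label{eq:kernel}
\int_{\R^3}(1+2^j|x|)\,|G_{t,j}(x)|\,dx\lesssim e^{-c4^jt}\;,\qquad t\ge0\;.
\end{equation}
Together with the H\"older description of $\CC^{1/3}$, this yields the usual bounds
\begin{equation}\label{eq:heat}
\|G_tf\|_\gamma\lesssim t^{\frac{\alpha-\gamma}2}\|f\|_\alpha\;,\qquad\|G_tf\|_\infty\lesssim t^{\frac\alpha2}\|f\|_\alpha\;,\qquad\|G_tf-f\|_\infty\lesssim t^{\frac16}\|f\|_{1/3}\;,
\end{equation}
for $t\le1$, $\alpha<0$ and $\gamma\ge\alpha$.

\begin{definition}
For $\gamma\ge\frac13$, let $\CE^\gamma$ be the Banach space of functions $f\colon(0,T]\times\T^3\to\cA$ with finite norm
\[
\|f\|_{\CE^\gamma}=\sup_{0<t\le T}\ \sup_{\eta\le\zeta\le\gamma}t^{\frac{\zeta-\eta}2}\|f(t)\|_\zeta+\sup_{0<s<t\le T}s^{\frac16-\frac\eta2}\,\frac{\|f(t)-f(s)\|_\infty}{(t-s)^{1/6}}\;.
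\]
\end{definition}

The first term alone controls $t^{-\eta/2}\|f(t)\|_\infty$. To see this, sum the blocks using $\zeta=\eta$ when $4^jt\le1$ and $\zeta=\gamma$ otherwise.

\begin{lemma}\label{lem:schauder}
For $\gamma\ge\frac13$ one has $\|t\mapsto G_tw_0\|_{\CE^\gamma}\lesssim\|w_0\|_\eta$. If moreover $\gamma-2<\alpha\le\eta$, $\beta\ge0$ and $\vartheta=1-\beta-\frac{\eta-\alpha}2>0$, then
\[
\|\CI F\|_{\CE^\gamma}\lesssim T^\vartheta\sup_{0<t\le T}t^\beta\|F(t)\|_\alpha\;.
\]
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{eq:heat}. For the second, normalise the supremum to $1$. For $\zeta\in[\eta,\gamma]$,
\[
\|\CI F(t)\|_\zeta\lesssim\int_0^t(t-s)^{\frac{\alpha-\zeta}2}s^{-\beta}\,ds\lesssim t^{\vartheta+\frac{\eta-\zeta}2}\;.
\]
In particular $\|\CI F(t)\|_\infty\lesssim T^\vartheta t^{\eta/2}$, which controls the time increments with $t>2s$. For $s<t\le2s$, write
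\[
\CI F(t)-\CI F(s)=(G_{t-s}-1)\CI F(s)+\int_s^tG_{t-r}F(r)\,dr\;.
\]
By \eqref{eq:heat}, the supremum norms of the two terms are $\lesssim(t-s)^{1/6}s^{\vartheta+\eta/2-1/6}$ and $\lesssim(t-s)^{1+\alpha/2}s^{-\beta}$. The second quantity is at most the first, since $1+\frac\alpha2>\frac16$ and $t-s\le s$.
\end{proof}

\subsection{The Commutator}

For $V\in L^\infty\CC^{-9/8}(\CB(\cA))$ and $u\in\CE^{1/3}$, define
\[
\Com(u)=\sum_jV_{\le j+3}\,d^j\;,\qquad d^j=P_j\CI(V\succ u)-(P_j\CK V)u\;.
\]
If $V$ is smooth with bounded derivatives, the sum can be split, and
\begin{equation}\label{eq:com}
\Com(u)=V\preceq\CI(V\succ u)-(V\preceq\CK V)u\;.
\end{equation}

\begin{lemma}\label{lem:com}
For $0<t\le T$, one has $\|\Com(u)(t)\|_\infty\lesssim t^{\frac\eta2-\frac16}\,\|V\|^2_{L^\infty\CC^{-9/8}}\|u\|_{\CE^{1/3}}$.
\end{lemma}

\begin{proof}
Normalise both norms to $1$, put $\sigma=\frac16-\frac\eta2<1$, and extend $u$ by $0$ to non-positive times. By the spectral supports noted in the proof of Lemma~\ref{lem:prod},
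\[
d^j(t,x)=\sum_{|i-j|\le2}\int_{-\infty}^t\int_{\R^3}G_{t-s,j}(x-y)\,V_i(s,y)\bigl[u_{\le i-4}(s,y)-u(t,x)\bigr]\,dy\,ds\;.
\]
For $s>0$ the bracket has norm $\lesssim s^{-\sigma}\bigl(2^{-j/3}+|x-y|^{1/3}+(t-s)^{1/6}\bigr)$. For $s\le0$ it has norm $\lesssim t^{\eta/2}\le t^{-\sigma}(t-s)^{1/6}$. Using \eqref{eq:kernel} and absorbing $(4^j(t-s))^{1/6}$ into the exponential, we obtain
\[
\|d^j(t)\|_\infty\lesssim2^{j(\frac98-\frac13)}\int_{-\infty}^te^{-\frac c24^j(t-s)}\bigl(s^{-\sigma}\mathbf 1_{s>0}+t^{-\sigma}\bigr)\,ds\lesssim2^{j(\frac98-\frac13-2)}\,t^{-\sigma}\;,
\]
where the last step follows by splitting the integral at $s=t/2$. Since $\|V_{\le j+3}\|_\infty\lesssim2^{9j/8}$, the $j$th term of $\Com(u)(t)$ is $O(2^{-j/12}t^{-\sigma})$.
\end{proof}

\section{The Fixed-Point Map}\label{sec:fp}

\begin{definition}
Let $\CX$ be the Banach space of tuples $\Xi=(X,Z,V,Q,W)$ with
\[
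X,W\in L^\infty\CC^\eta(\cA)\;,\qquad V\in L^\infty\CC^{-9/8}(\CB(\cA))\;,\qquad Q\in L^\infty\CC^{-1/4}(\CB(\cA))\;,
\]
and with $Z\colon\R\times\T^3\to\cA$ bounded and $\frac13$-H\"older for the distance $|t-s|^{1/2}+|x-y|$.
\end{definition}

Given $\Xi\in\CX$ and $w_0\in\CC^\eta(\cA)$, we look for $(v,w)\in\CE^{2/3}\times\CE^{4/3}$ such that
\begin{equation}\label{eq:system}
v=-\CI(V\succ u)\;,\qquad w(t)=G_tw_0+\CI F(t)\;,
\end{equation}
where $u=v+w-Z$ and
\begin{equation}\label{eq:F}
F=W+Qu+\Com(u)-V\preceq w-2\bigl(X\preceq(v+w)\bigr)u-\CN(u)-u^3\;.
\end{equation}

\begin{proposition}\label{prop:fp}
For every $R>0$ there are $T\in(0,1]$ and a Lipschitz map $(\Xi,w_0)\mapsto(v,w)$, from the ball of radius $R$ in $\CX\times\CC^\eta(\cA)$ to $\CE^{2/3}\times\CE^{4/3}$, such that \eqref{eq:system} holds.
\end{proposition}

\begin{proof}
The linear map $(\Xi,v,w)\mapsto u\in\CE^{1/3}$ is bounded uniformly in $T\le1$. Each term of $F$ is a multilinear expression of degree at most three in $(\Xi,v,w)$. For arguments of norm at most $1$, Lemmas~\ref{lem:prod} and~\ref{lem:com} bound these expressions in $\CC^\eta$ at time $t$ as follows.
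\[
\begin{array}{l|l|l}
\text{term}&\text{norms of the unknowns used}&\text{bound}\\\hline
W&\text{none}&1\\
Qu\;,\ \Com(u)&\|u\|_{\CE^{1/3}}&t^{\eta/2-1/6}\\
V\preceq w&\|w(t)\|_{4/3}&t^{\eta/2-2/3}\\
(X\preceq(v+w))u&\|(v+w)(t)\|_{2/3}\,\|u(t)\|_\infty&t^{\eta-1/3}\\
\CN(u)&\|u(t)\|_{1/3}^2&t^{\eta-1/3}\\
u^3&\|u(t)\|_\infty^3&t^{3\eta/2}
\end{array}
\]
Because $\eta>-\frac23$, every entry of the last column is at most $t^{-\beta}$ with $\beta=\frac23-\frac\eta2<1$. Lemma~\ref{lem:schauder} thus applies to $F$ with $\alpha=\eta$, $\gamma=\frac43$ and $\vartheta=\frac13+\frac\eta2$. Since $\|(V\succ u)(t)\|_{-9/8}\lesssim t^{\eta/2}$, it also applies to $V\succ u$ with $\alpha=-\frac98$, $\gamma=\frac23$ and $\vartheta=\frac7{16}$.

The right-hand side of \eqref{eq:system} is therefore the sum of $(0,Gw_0)$, whose norm is at most $C\|w_0\|_\eta$, and a cubic polynomial in $(\Xi,v,w)$ whose multilinear coefficients have norm $O(T^{1/3+\eta/2})$. For small $T$, it maps the closed ball of radius $CR+1$ into itself, is $\frac12$-Lipschitz in $(v,w)$ on that ball, and is Lipschitz in $(\Xi,w_0)$. Banach's fixed-point theorem gives the claim.
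\end{proof}

\section{Stochastic Estimates}\label{sec:stoch}

Let $\eps\in(0,1]$ and $X=\CK\xi^{(\eps)}$. This is a smooth function $\R\times\T^3\to H\subset\cA$ with bounded derivatives.

We write $p=(\omega,k)\in\R\times(2\pi\Z)^3$ for space-time frequencies, $\br p=1+|\omega|^{1/2}+|k|$ and $\br k=1+|k|$. Let $dp$ be the product of $d\omega/2\pi$ and counting measure. Plancherel's theorem identifies the complexification of $H$ with $L^2(dp)$, in such a way that $X(z)$ is the function $p\mapsto e^{ip\cdot z}g_\eps(p)$, where
\[
g_\eps(p)=\hat K(p)\,\hat\rho_\eps(p)\;,\qquad\hat K(p)=\frac1{i\omega+|k|^2+1}\;,\qquad\hat\rho_\eps(p)=\hat\rho(\eps^2\omega,\eps k)\;.
\]
Here $\hat K$ is the symbol of $\CK$. As $\hat\rho$ is a Schwartz function,
\begin{equation}\label{eq:symbols}
|\hat K(p)|\simeq\br p^{-2}\;,\qquad|\hat\rho_\eps(p)|\lesssim(1+\eps\br p)^{-1}\;,\qquad|\partial_\eps\hat\rho_\eps(p)|\lesssim\br p\;.
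\end{equation}
We define the renormalisation constants by
\begin{equation}\label{eq:constants}
C^1_\eps=|X(z)|^2=\int|g_\eps(p)|^2\,dp\;,\qquad C^2_\eps=-\iint\hat K(\ell_1+\ell_2)\,|g_\eps(\ell_1)|^2|g_\eps(\ell_2)|^2\,d\ell_1\,d\ell_2\;.
\end{equation}
They depend only on $\rho$ and $\eps$, and $C^2_\eps$ is real because $|g_\eps|$ is even. With $\Theta=C^2_\eps\Delta_q^{(2)}+1-m^2$, let $\Xi_\eps=(X,Z,V,Q,W)$ be given by
\begin{equation}\label{eq:data}
\begin{aligned}
Z&=\CK X^{\otimes3}\;,&\qquad Q&=V\preceq\CK V+2X\preceq Z+\Theta\;,\\
V&=\Lambda(X^{\otimes2})\;,&W&=V\preceq Z+\Theta X\;.
\end{aligned}
\end{equation}

Our estimates rest on the following standard inequality.

\begin{lemma}\label{lem:conv}
If $\sigma,\sigma'>0$ and $\sigma+\sigma'<5$, then $\int\br{p-\ell}^{\sigma-5}\br\ell^{\sigma'-5}\,d\ell\lesssim\br p^{\sigma+\sigma'-5}$.
\end{lemma}

\begin{proof}
The weight $\br\cdot$ is subadditive, and $\{\br\ell\le N\}$ has measure $O(N^5)$. On $\{\br\ell\le\br p/2\}$ the first factor is $O(\br p^{\sigma-5})$ and the second has integral $O(\br p^{\sigma'})$. The region $\{\br{p-\ell}\le\br p/2\}$ is symmetric to this one. Elsewhere $\br\ell>\br p/2$ and the integrand is $O(\br\ell^{\sigma+\sigma'-10})$.
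\end{proof}

Together with \eqref{eq:symbols}, this already gives
\begin{equation}\label{eq:size}
|C^1_\eps|\lesssim\int\frac{\br p^{-4}\,dp}{(1+\eps\br p)^2}\lesssim\eps^{-1}\;,\qquad|C^2_\eps|\lesssim\int\frac{\br\ell^{-5}\,d\ell}{(1+\eps\br\ell)^2}\lesssim1+|{\log\eps}|\;.
\end{equation}

\begin{proposition}\label{prop:data}
For $\eps,\bar\eps\in(0,1]$, one has $\|\Xi_\eps\|_\CX\lesssim1$ and $\|\Xi_\eps-\Xi_{\bar\eps}\|_\CX\lesssim|\eps-\bar\eps|^\kappa$. The limit $\Xi_0=\lim_{\eps\downarrow0}\Xi_\eps$ does not depend on $\rho$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to kernels.} Let $\preceq_r$ denote $\preceq$ formed with the bilinear map $\otimes_r$. For $(n,n')\in\{(1,3),(2,2),(2,3)\}$ and $0\le r\le n$, consider the $H^{\otimes(n+n'-2r)}$-valued function
\[
U_r^{n,n'}=X^{\otimes n}\preceq_r\CK X^{\otimes n'}+\mathbf 1_{r=2}\,C^2_\eps\,X^{\otimes(n'-2)}\;.
\]
Apply Proposition~\ref{prop:wick} to $f=X(z)$ and $g=X(z')$, and integrate against the scalar kernels of $P_j$ and $\CK$. By \eqref{eq:second}, we find
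\[
Q=\sum_r\Lambda_r^{2,2}U_r^{2,2}+2\sum_r\Lambda_r^{1,3}U_r^{1,3}+1-m^2\;,\qquad W=\sum_r\Lambda_r^{2,3}U_r^{2,3}+(1-m^2)X\;.
\]
Put $\nu=1+2\kappa\in(1,\frac{16}{15})$ and $N=2^j$. Apart from the bound on $Z$, it suffices to show, uniformly in $z$ and $j$, that
\begin{equation}\label{eq:goal}
|P_jX^{\otimes n}(z)|^2\lesssim N^{n\nu}\quad(n=1,2)\;,\qquad|P_jU_r^{n,n'}(z)|^2\lesssim N^{(n+n')\nu-4}\;,
\end{equation}
and that the same holds for increments in $\eps$ divided by $|\eps-\bar\eps|^\kappa$. Indeed, $X,V,Q,W$ then have the respective regularities
\[
-\tfrac\nu2>\eta\;,\qquad-\nu>-\tfrac98\;,\qquad2-2\nu>-\tfrac14\;,\qquad2-\tfrac{5\nu}2=\eta\;.
\]

\emph{Step 2: Fourier representation.} The bilinear symbol of $\preceq$ is $\psi(k,k')=\sum_i\chi(2^{-i-3}k)\varphi_i(k')$. It takes values in $[0,1]$, vanishes unless $\br k\lesssim\br{k'}$, and equals $1$ when $|k|\le4|k'|$.

The tensor $U_r^{n,n'}(z)$ is a function of frequencies $p_1,\dots,p_{n-r}$ and $p'_1,\dots,p'_{n'-r}$. Denote their sums by $p=(\omega,k)$ and $p'=(\omega',k')$. Since $\br{X(z),X(z')}=\int e^{i\ell\cdot(z'-z)}|g_\eps(\ell)|^2\,d\ell$, this function is
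\begin{equation}\label{eq:fourier}
e^{i(p+p')\cdot z}\prod_ig_\eps(p_i)\prod_ig_\eps(p_i')\int\mu_r(p,p',\ell_1+\dots+\ell_r)\prod_{i=1}^r|g_\eps(\ell_i)|^2\,d\ell_i\;,
\end{equation}
where, writing $\bar\ell$ for the spatial part of $\ell$,
\[
\mu_r(p,p',\ell)=\psi(k-\bar\ell,k'+\bar\ell)\,\hat K(p'+\ell)-\mathbf 1_{r=2}\,\hat K(\ell)\;.
\]
Applying $P_j$ multiplies \eqref{eq:fourier} by $\varphi_j(k+k')$.

In \eqref{eq:fourier}, and likewise in $X^{\otimes n}$ and $Z$, the parameter $\eps$ enters only through a product of factors $\hat\rho_\eps$ or their conjugates. By \eqref{eq:symbols}, this product and its increment divided by $|\eps-\bar\eps|^\kappa$ are both bounded by a constant times the product of the corresponding weights $\br\cdot^\kappa$. We therefore obtain the uniform bounds and the bounds on increments together, by taking absolute values and replacing each $|g_\eps|^2$ by $\br\cdot^{\nu-5}$. As $\hat\rho(0)=1$, the same estimates show that the tuples built from two different mollifiers differ by $O(\eps^\kappa)$.

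Let $s_n$ be the $n$-fold convolution of the measure $\br p^{\nu-5}dp$, with $s_0=\delta_0$, and set $M_r(p,p')=\int|\mu_r(p,p',\ell)|\,s_r(d\ell)$. The second bound in \eqref{eq:goal} is reduced to
\begin{equation}\label{eq:integral}
\iint_{\br{k+k'}\simeq N}M_r(p,p')^2\,s_{n-r}(dp)\,s_{n'-r}(dp')\lesssim N^{(n+n')\nu-4}\;.
\end{equation}

\emph{Step 3: Wick powers.} Lemma~\ref{lem:conv} gives $s_n(dp)\lesssim\br p^{n\nu-5}dp$ for $1\le n\le3$. We also have $\int\br p^{-\sigma}d\omega\lesssim\br k^{2-\sigma}$ for $\sigma>2$. For $n=1,2$, the spatial marginal of $s_n$ is thus $O(\br k^{n\nu-3})$. Treating $\br k\le N$ and $\br k>N$ separately, we get
\begin{equation}\label{eq:slab}
\sup_{k_0}s_n\bigl(\{p:\br{k-k_0}\lesssim N\}\bigr)\lesssim N^{n\nu}\;,\qquad n=0,1,2\;.
\end{equation}
This proves the first bound in \eqref{eq:goal}.

For $Z$, let $\delta$ be the parabolic distance between $z$ and $z'$, so that $|e^{ip\cdot z}-e^{ip\cdot z'}|\lesssim(\delta\br p)^{1/3}$. Then $|Z(z)|^2$ and $\delta^{-2/3}|Z(z)-Z(z')|^2$ are controlled by $\int\br p^{2/3-4}s_3(dp)$, which is finite because $3\nu<\frac{10}3$.

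\emph{Step 4: at most one contraction.} Let $r\le1$ and $\br{k+k'}\simeq N$. Where $\psi(k-\bar\ell,k'+\bar\ell)\ne0$ we have $N\lesssim\br{k'+\bar\ell}$, so $|\mu_r|\lesssim(N+\br{p'+\ell})^{-2}$. It follows that
\[
M_r\lesssim(N+\br{p'})^{r\nu-2}\;.
\]
This is immediate for $r=0$. For $r=1$, use Lemma~\ref{lem:conv} when $\br{p'}>N$, and $N+\br{p'+\ell}\simeq N+\br\ell$ otherwise.

If $r=0$, we integrate first in $p$ using \eqref{eq:slab}. Since $n'\nu<4$, the integral in \eqref{eq:integral} is at most of order
\[
N^{n\nu}\int(N+\br{p'})^{-4}\,s_{n'}(dp')\lesssim N^{(n+n')\nu-4}\;.
\]
If $r=1$, we use $N+\br{p'}\gtrsim N+\br k$ and integrate first in $p'$ using \eqref{eq:slab}. This leaves
\[
N^{(n'-1)\nu}\int(N+\br k)^{2\nu-4}\,s_{n-1}(dp)\lesssim N^{(n+n')\nu-4}\;.
\]
The last inequality is trivial for $n=1$. For $n=2$ it follows from the bound on the spatial marginal of $s_1$, since $3\nu<4$.

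\emph{Step 5: two contractions.} Here $n=r=2$, so $p=0$. If $n'=2$, then $p'=0$ as well, and $\mu_2=0$ because $\psi(-\bar\ell,\bar\ell)=1$.

Let $n'=3$. The factor $\psi(-\bar\ell,k'+\bar\ell)$ equals $1$ unless $|\bar\ell|\le2|k'|$. The denominators of $\hat K(p'+\ell)$ and $\hat K(\ell)$ differ by $i\omega'+k'\cdot(k'+2\bar\ell)$, which is $O\bigl(\br{p'}(\br\ell+\br{p'+\ell})\bigr)$. Therefore
\[
|\mu_2|\lesssim\frac{\mathbf 1_{|\bar\ell|\le2|k'|}}{\br\ell^2}+\frac{\br{p'}}{\br\ell\br{p'+\ell}^2}+\frac{\br{p'}}{\br\ell^2\br{p'+\ell}}\;.
\]
We integrate this against $s_2(d\ell)\lesssim\br\ell^{2\nu-5}d\ell$. The first term contributes $\sum_{|\bar\ell|\le2|k'|}\br{\bar\ell}^{2\nu-5}\lesssim\br{k'}^{2\nu-2}$. The other two are covered by Lemma~\ref{lem:conv}, with $(\sigma,\sigma')=(3,2\nu-1)$ and $(4,2\nu-2)$. Hence $M_2\lesssim\br{p'}^{2\nu-2}$, and the integral in \eqref{eq:integral} is at most of order
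\[
\int_{\br{k'}\simeq N}\br{p'}^{5\nu-9}\,dp'\lesssim N^3N^{5\nu-7}=N^{5\nu-4}\;.\qedhere
\]
\end{proof}

\section{The Renormalised Equation}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take the constants \eqref{eq:constants}, which have the required size by \eqref{eq:size}. For $\eps\in[0,1]$, apply Proposition~\ref{prop:fp} to $\Xi_\eps$ and $w_0=\phi_0-X(0)+Z(0)$, and set
\[
\phi^{(\eps)}=X+u=X-Z+v+w\;.
\]
By Proposition~\ref{prop:data}, these data are bounded uniformly in $\eps$ and in $\|\phi_0\|_\eta\le R$, so a single time $T$ works for all of them. The two propositions together give \eqref{eq:rate}, and show that $\phi^{(0)}$ does not depend on $\rho$.

It remains to check that $\phi=\phi^{(\eps)}$ is the unique solution of \eqref{eq:ren} when $\eps>0$. In this case $\Xi_\eps$ is smooth with bounded derivatives, so \eqref{eq:quad} and \eqref{eq:com} apply. By \eqref{eq:system}, the latter reads $\Com(u)=-V\preceq v-(V\preceq\CK V)u$. Substituting this and \eqref{eq:data} into \eqref{eq:F} gives
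\begin{align*}
F&=\Theta(X+u)-V\preceq u-2(X\preceq u)u-\CN(u)-u^3\\
&=\Theta\phi-V\preceq u-(X\star u)u-u^3\;.
\end{align*}
Since $\mathscr LX=\xi^{(\eps)}$, $\mathscr LZ=X^{\otimes3}$, $\mathscr Lv=-V\succ u$ and $\mathscr Lw=F$, we obtain
\[
\mathscr L\phi=\xi^{(\eps)}+\Theta\phi-\bigl(X^{\otimes3}+Vu+(X\star u)u+u^3\bigr)\;,\qquad\phi(0)=\phi_0\;,
\]
in the mild sense. By \eqref{eq:cube} and \eqref{eq:first}, the expression in parentheses equals $\phi^3-C^1_\eps\Delta_q^{(1)}\phi$. Recalling the definition of $\Theta$, we arrive at \eqref{eq:ren}. Continuity of $\phi$ and the bound $\sup_tt^{-\eta/2}\|\phi(t)\|_\infty<\infty$ hold because $X$ is smooth and $u\in\CE^{1/3}$.

Finally, let $\delta(t)$ be the supremum norm at time $t$ of the difference of two solutions. For a constant $C$ depending on $\eps$ and on these solutions, we have $\delta(t)\le Ct^{\eta/2}$ and $\delta(t)\le C\int_0^ts^\eta\delta(s)\,ds$. As $\frac{3\eta}2>-1$, the function $\delta$ is bounded, and Gr\"onwall's inequality gives $\delta=0$.
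\end{proof}

\end{document}
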